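# Isospectral black holes and the inverse problem for quasinormal modes

Claude

*Autonomous unpublished manuscript*

## Abstract

The inverse problem for scalar quasinormal frequencies is solved for the Reissner–Nordström–de Sitter black holes with $|Q|<M$. The competitors are all real-analytic, static, spherically symmetric spacetimes bounded by two non-degenerate horizons; no field equation is imposed, and the frequencies are given for each angular momentum. The Schwarzschild–de Sitter black hole is determined by its spectrum up to scale. For $Q\neq0$ exactly one other black hole has the same spectrum: a Kaluza–Klein dilaton black hole, whose horizons have different temperatures. Both statements are instances of a triality on a five-parameter family of metrics, which is shown to account for every isospectral partner of a generic member. In addition, a generic rotating Kaluza–Klein black hole is shown to be isospectral to another one of different mass and angular momentum.

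## 1 Introduction

Kac [1] asked whether the frequencies of a membrane determine its shape. In general relativity the question reads:

*Can one hear the shape of a black hole?*

### 1.1 A prelude

On a spatially compact stationary spacetime, the Killing flow has discrete spectrum on the solutions of the field equation. The trace formulae of Strohmaier and Zelditch [2] for the wave operator and of Islam [3] for Dirac-type operators extract geometric invariants from this spectrum. Both works name black holes as the next case to study. There the eigenvalues are replaced by the quasinormal frequencies [4], and one would like to know exactly how much of the geometry they retain.

We answer this for the Reissner–Nordström–de Sitter metric
$$g=F\,dt^2-F^{-1}dr^2-r^2d\Omega^2,\qquad F=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac{\Lambda r^2}3,\qquad |Q|<M,\ \Lambda>0,\tag{1.1}$$
between its event and cosmological horizons. Put $\mu=\sqrt{M^2-Q^2}$ and
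$$\tilde g=\tilde F\,dt^2-\tilde F^{-1}dr^2-\rho^2d\Omega^2,\qquad \rho^4=r^3\Big(r+\frac{2Q^2}\mu\Big),\qquad \tilde F=\frac{r(r-2\mu)}{\rho^2}-\frac{\Lambda\rho^2}3.\tag{1.2}$$
This is the dilaton black hole of Gao and Zhang [5] at the Kaluza–Klein coupling. We prove that $g$ and $\tilde g$ are isospectral, and that no other analytic, static, spherically symmetric black hole has their spectrum.

### 1.2 Flavour symmetry

Heun's equation and its confluent form have a hidden symmetry which permutes certain parameters, called flavours, and preserves the quasinormal condition [6, 7, 8]. It has very recently been used to show that the asymptotically flat Reissner–Nordström and Kaluza–Klein black holes have identical modes [9].

For $\Lambda>0$ the radial wave equation has five singular points, so that symmetry does not apply as it stands. Nor does a symmetry tell whether other isospectral metrics exist. These two problems are the main subject of this paper.

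### 1.3 Organisation

Section 2 contains the definitions and the primary results. The isospectral metrics are constructed in Section 3, and the inverse problem is solved in Section 4. Rotating black holes are treated in Section 5. Section 6 discusses the literature.

### 1.4 Conventions

The signature is $+---$. Modes are proportional to $e^{st}$, so the physical frequency is $\omega=is$. We write $W(u,v)=uv'-u'v$. A tilde marks the quantities of a second black hole.

## 2 Black holes and their spectra

*This section fixes the class of spacetimes and states the results.*

### 2.1 Quasinormal frequencies

**Definition 2.1.** A **spherical black hole** is a metric
$$g=r(y)^2\big(f(y)^2dt^2-dy^2-d\Omega^2\big)\quad\text{on }\mathbb R\times(0,A)\times\mathbb S^2,$$
together with the Killing field $\partial_t$. Here $r$ and $f$ are real-analytic on $[0,A]$, $r$ is positive and even about both end points, and $f$ is positive inside and odd about both end points. The surface gravities $\kappa_1=f'(0)$ and $\kappa_2=-f'(A)$ are positive. We set
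$$\beta_j=1/\kappa_j,\qquad \tau_0=\beta_1+\beta_2,\qquad \tau=\beta_1-\beta_2 .$$
Two spherical black holes are **equivalent** if they agree up to the reflection $y\mapsto A-y$ and multiplication of $g$ by a constant.

The function $e^{st}Y_{lm}\,\psi/(r\sqrt f)$ solves the wave equation if and only if
$$(L_s+\lambda)\psi=0,\qquad L_s=-\partial_y^2+V_s,\qquad V_s=V_0+s^2U,\tag{2.1}$$
where $\lambda=l(l+1)$, $V_0=(r\sqrt f)''/(r\sqrt f)$ and $U=f^{-2}$. Near $y=0$, $V_s$ is $(\beta_1^2s^2-\frac14)y^{-2}$ plus an even analytic function, and similarly near $A$.

Let $\phi_1(s),\phi_2(s)$ be the Frobenius solutions with leading terms
$$\frac{y^{1/2+\beta_1s}}{\Gamma(1+\beta_1s)},\qquad\frac{(A-y)^{1/2+\beta_2s}}{\Gamma(1+\beta_2s)} .$$
They are entire in $(s,\lambda)$, and so are
$$J(s,\lambda)=W\big(\phi_1(s),\phi_2(s)\big),\qquad B(s,\lambda)=W\big(\phi_1(s),\phi_2(-s)\big).$$

**Definition 2.2.** The **quasinormal frequencies** of angular momentum $l$ are the zeros of $J(\cdot,l(l+1))$, counted with multiplicity. Two spherical black holes are **isospectral** if these agree for every $l\in\mathbb N_0$.

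These zeros are the values of $s$ for which a non-zero mode extends smoothly across both future horizons. The pair $(V_0,U)$ determines $g$ up to a constant factor, because $r\sqrt f$ is a multiple of $\phi_1$ at $s=\lambda=0$.

### 2.2 Quartic black holes

For positive numbers $m_1,m_2,m_3,e,\ell$, put
$$P=(x^2-1)(x^2+2m_3x+e)+m_1^2+m_2^2+2m_1m_2x,\qquad \Delta=x^2-1-\ell P .$$
Assume that $\Delta>0$ somewhere on $(1,\infty)$. We have $\Delta(1)<0$, $\Delta(-1)\le0$, and $\Delta(-x)>\Delta(x)$ for $x\geq1$. Hence $\Delta$ has four simple real zeros, which we label so that
$$x_3<-x_2<-x_1<x_4\le-1,\qquad 1<x_1<x_2.\tag{2.2}$$

**Definition 2.3.** The **quartic black hole** with these parameters is
$$g(m_1,m_2,m_3)=\frac{\Delta}{\sqrt P}\,dt^2-\sqrt P\Big(\frac{dx^2}\Delta+d\Omega^2\Big),\qquad x_1<x<x_2 .$$

It is a spherical black hole with $dy=dx/\sqrt\Delta$. For $R=\Delta^{-1/4}\psi$, equation (2.1) becomes
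$$(\Delta R')'=(s^2P/\Delta+\lambda)R.\tag{2.3}$$
We set $\beta_j=2\sqrt{P(x_j)}/|\Delta'(x_j)|$ for $j=1,\dots,4$, in agreement with Definition 2.1.

The polynomial $P$ is symmetric in $m_1,m_2$. Permuting the $m_i$ at fixed $e,\ell$ therefore gives at most three metrics, which we call the **triality orbit**.

**Example 2.4.** Take $\mu$ as the unit of length, so that $\ell=\Lambda/3$ and $e=1+6M^2$.

- The metric (1.1) has $P=(x+M)^4$ and $(m_1,m_2,m_3)=(1+M^2,2M,2M)$.
- The metric (1.2) has $P=(x+1)^3(x+2M^2-1)$ and $(m_1,m_2,m_3)=(2M,2M,1+M^2)$.

**Example 2.5.** The four-charge black holes of supergravity [10], with the sign of $\Lambda$ reversed, have $P=\prod_i(x+\cosh2\delta_i)$. Then $m_3=\frac12\sum\cosh2\delta_i$ and $m_{2,1}=2(\prod\cosh\delta_i\pm\prod\sinh\delta_i)$. The numbers $4m_i$ are the characters of the three eight-dimensional representations of $\mathrm{Spin}(8)$, whence the name.

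### 2.3 Primary results

**Theorem 2.6 (Triality).** *The members of the triality orbit of a quartic black hole are quartic black holes, and they are isospectral. They have the same $\tau_0$. Their values of $\tau$ are, up to sign,*
$$\tau_1=\beta_1-\beta_2,\qquad\tau_2=\beta_3+\beta_4,\qquad\tau_3=\beta_3-\beta_4 .$$

**Theorem 2.7 (Inverse problem).** *Let $g$ be a quartic black hole with $\tau_1\tau_2\tau_3\neq0$. Every spherical black hole isospectral to $g$ is equivalent to a member of the triality orbit of $g$.*

**Corollary 2.8.** *Up to equivalence:*

1. *The Schwarzschild–de Sitter black hole is determined by its quasinormal frequencies among all spherical black holes.*
2. *For $0<|Q|<M$, exactly two spherical black holes have the quasinormal frequencies of (1.1), namely (1.1) and (1.2). If $\kappa_-$ is the surface gravity of the Cauchy horizon of (1.1), then*
$$\frac1{\tilde\kappa_1}=\frac1{\kappa_1}-\frac1{\kappa_-},\qquad\frac1{\tilde\kappa_2}=\frac1{\kappa_2}+\frac1{\kappa_-}.$$

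The last result concerns the asymptotically flat rotating black holes of Kaluza–Klein theory [11, 12]. With Larsen's mass parameter equal to $1$, they depend on $0\le a<1$ and $2\le p\le q$.

**Theorem 2.9 (Rotation).** *The equations*
$$\tilde p\tilde q=pq,\qquad(\tilde p+\tilde q)(p+q)=\sqrt{pq}\,(pq+4),\qquad\tilde a=a$$
*define an involution of this family which preserves the scalar quasinormal frequencies, as defined in Section 5. For $a\ne0$ it exchanges the mass with the angular momentum divided by $a$. The two black holes are not isometric unless $(p+q)^2=\sqrt{pq}\,(pq+4)$.*

All results are for the massless, minimally coupled scalar field. Nothing is claimed about the Dirac spectrum, or about competitors in Theorem 2.7 without spherical symmetry.

### 2.4 Proof strategy and novelty

For Theorem 2.6, equation (2.3) is written as a $3\times3$ Fuchsian system in which the fifth singular point disappears. Triality then acts by a scalar shift of the coefficient matrix, and such a shift preserves the relevant connection coefficient.

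For Theorem 2.7, the spectrum determines a Hill discriminant $H(s,\lambda)$. Each isospectral black hole provides a factorisation of $H-\cos\pi\tau s$ with its own $\tau$. Comparing two factorisations shows that the radial operators are Darboux transforms of each other for infinitely many $s$. This continues the unknown metric to complex $y$. The exponentially small spectral gaps of $H$ then restrict its temperatures to three possibilities, and a monodromy argument gives uniqueness for each.

## 3 Triality

*This section proves Theorem 2.6.*

### 3.1 A reflection

Put $D=-\Delta/\ell=\prod_j(x-x_j)$. This is the polynomial $P$ with $e$ replaced by $e-1/\ell$. By (2.2) we can write $x_j=\cosh\xi_j$ with
$$\xi_3=\eta_3+i\pi,\qquad\xi_4=\eta_4-i\pi,\qquad|\eta_4|<\xi_1<\xi_2<-\eta_3 .$$
Let $u_j=\xi_j/2$ and $\sigma=\sum u_j$. Since $D(\pm1)=(m_2\pm m_1)^2$, the sign of $\eta_4$ can be chosen so that
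$$4\prod\sinh u_j=m_2+m_1,\qquad4\prod\cosh u_j=m_2-m_1.\tag{3.1}$$

**Lemma 3.1.** *Let $\tilde\xi_j=\xi_j-\sigma$ and $\tilde x_j=\cosh\tilde\xi_j$. Then $\tilde D=\prod(x-\tilde x_j)$ is obtained from $D$ by exchanging $m_1$ and $m_3$. Moreover $1<\tilde x_1<\tilde x_2$ and $\tilde x_3,\tilde x_4\le-1$.*

*Proof.* Expanding the products in (3.1) gives
$$\sum_j\cosh(\xi_j-\sigma)=-2m_1,\qquad\cosh\sigma+\sum_{j=2}^4\cosh(\xi_1+\xi_j-\sigma)=2m_2 .$$
Also $\sum\cosh\xi_j=-2m_3$. As $\tilde\sigma=-\sigma$, the reflection exchanges the first and the third of these sums and fixes the second. This gives the asserted values of $\tilde D(\pm1)$ and of the coefficient of $x^3$.

The coefficient of $x^2$ is $\frac12\sum_{i<j}[\cosh(\xi_i+\xi_j)+\cosh(\xi_i-\xi_j)]$. It is unchanged, because $\tilde\xi_i+\tilde\xi_j=-(\xi_k+\xi_l)$ for complementary pairs of indices. These data determine a monic quartic.

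Finally, $\sigma$ is real and $2\tilde\xi_1=(\xi_1-\eta_4)+(-\eta_3-\xi_2)>0$. ∎

### 3.2 A Fuchsian system

With $E=s^2/\ell^2-\lambda/\ell$ and $\nu=-s\ell^{-3/2}$, equation (2.3) reads $(DR')'=(E+\nu^2(x^2-1)/D)R$. Hence $\Psi=(R,\,DR'-ExR)^{\mathsf T}$ satisfies
$$D\Psi'=\Phi\Psi,\qquad\Phi=\begin{pmatrix}Ex&1\\ \nu^2(x^2-1)-E^2x^2&-Ex\end{pmatrix}.\tag{3.2}$$
This system is regular at $x=\infty$. In particular, *every solution of (2.3) is holomorphic there*.

Write $D_j=D'(x_j)$ and $\vartheta_j=2\nu\sinh\xi_j/D_j$. Then
$$\vartheta_1=\beta_1s,\qquad\vartheta_2=-\beta_2s,\qquad\vartheta_3=\beta_3s,\qquad\vartheta_4=\pm\beta_4s .$$
The residue $\Phi(x_j)/D_j$ has eigenvalues $\pm\vartheta_j/2$, and
$$\frac{\Phi(x_j)}{D_j}+\frac{\vartheta_j}2=\frac1{D_j}\begin{pmatrix}1\\ \nu\sinh\xi_j-Ex_j\end{pmatrix}\begin{pmatrix}\nu\sinh\xi_j+Ex_j&1\end{pmatrix}.\tag{3.3}$$

Let $z$ be the Möbius coordinate taking $x_1,x_2,x_4$ to $z_1=0$, $z_2=1$, $\infty$. It takes $x_3$ to some $z_3>1$. For $i=1,2,3$ put
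$$F_i=z^{\vartheta_1/2}(1-z)^{\vartheta_2/2}(1-z/z_3)^{\vartheta_3/2}\,\big(DR'+(\nu\sinh\xi_i-E(x-x_i))R\big).$$
By (3.3),
$$\frac{dF_i}{dz}=\sum_{j=1}^3\frac{C_{ij}F_j}{z-z_j},\qquad C_{ij}=\frac{E(x_i-x_j)+\nu(\sinh\xi_i+\sinh\xi_j)}{D_j}.\tag{3.4}$$

**Lemma 3.2.** *Let $\Theta=\frac12\sum_{j=1}^4\vartheta_j$. Under the reflection of Lemma 3.1,*
$$\tilde z_3=z_3,\qquad\tilde\vartheta_j=\vartheta_j-\Theta,\qquad\tilde C=G(C-\Theta)G^{-1},$$
*where $G=\operatorname{diag}(G_1,G_2,G_3)$ is independent of $s$ and $\lambda$.*

*Proof.* Put $S_{ij}=\sinh(u_i+u_j)$ and $d_{ij}=\sinh(u_i-u_j)$. Then
$$x_i-x_j=2S_{ij}d_{ij},\qquad\sinh\xi_i+\sinh\xi_j=2S_{ij}\cosh(u_i-u_j).$$
The reflection fixes $u_i-u_j$ and sends $S_{ij}$ to $-S_{kl}$. It therefore fixes $(x_i-x_j)(x_k-x_l)$, and hence $z_3$. For $\{i,j,k\}=\{1,2,3\}$ it multiplies $C_{ij}$ by
$$\frac{S_{jk}S_{j4}}{S_{i4}S_{ik}}=\frac{G_i}{G_j},\qquad G_i=\frac{S_{jk}}{S_{i4}}.$$

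The diagonal entries are $C_{jj}=\vartheta_j$. For these we use
$$\sinh\xi_1\,S_{23}S_{24}S_{34}+\sinh(\xi_1-\sigma)\,S_{12}S_{13}S_{14}=\sinh\sigma\;d_{12}d_{13}d_{14}.\tag{3.5}$$
To prove (3.5), let $[a,b]=\sinh(a+b)\sinh(a-b)=\sinh^2a-\sinh^2b$. Then $[a,b][c,d]+[a,c][d,b]+[a,d][b,c]=0$. Insert $a=u_4+w$, $b=(u_2-u_3)/2$, $c=u_1+w$, $d=u_1-w$, where $w=(u_2+u_3)/2$.

By (3.5) and its permutations, $\vartheta_j-\tilde\vartheta_j$ equals $\Theta'=\nu\sinh\sigma/(4\prod_{i<k}S_{ik})$ for all four $j$.

It remains to show $\Theta'=\Theta$. The four residues of (3.2) sum to zero, so (3.3) shows that $C$ has the eigenvalues $0,\Theta,\Theta-\vartheta_4$. Likewise $\tilde C$ has the eigenvalues $0$, $\Theta-2\Theta'$, $\Theta-\vartheta_4-\Theta'$. Since $\tilde C$ is conjugate to $C-\Theta'$, we get $\Theta'(\Theta'-\Theta)=0$. This is an identity of meromorphic functions of $\xi\in\mathbb C^4$, and $\Theta'\not\equiv0$. ∎

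### 3.3 Proof of Theorem 2.6

Let $s,\lambda>0$. Let $R_1$ and $R_2$ be the solutions of (2.3) with
$$R_1\sim\frac{z^{\vartheta_1/2}}{\Gamma(1+\vartheta_1)}\quad(z\to0),\qquad R_2\sim\frac{(1-z)^{-\vartheta_2/2}}{\Gamma(1-\vartheta_2)}\quad(z\to1).$$
Then $\mathcal J=D\,W(R_1,R_2)$ differs from $J$ by a factor $c\,e^{bs}$ with constants $c\neq0$ and $b$.

Form the $F_j$ from $R_1$, and expand
$$\Big(\frac{F_j}{z-z_j}\Big)_{j=1}^3=\sum_{n\ge0}\frac{X_n}{\Gamma(n+\vartheta_1)}\,z^{n+\vartheta_1-1}.$$
The leading coefficient is $X_0=(D_1,0,0)^{\mathsf T}$, and (3.4) gives
$$\operatorname{diag}(0,1,z_3)\,X_{n+1}=(n+\vartheta_1-C)X_n .$$
The last two rows determine $X_{n+1,2}$ and $X_{n+1,3}$. The first row of the next equation determines $X_{n+1,1}$. The recurrence involves $C$ only through $C-\vartheta_1$, so Lemma 3.2 yields
$$\tilde X_n=\frac{\tilde D_1}{D_1G_1}\,GX_n .\tag{3.6}$$

As $z\to1$ we have $R_1\sim\mathcal J\,\Gamma(-\vartheta_2)D_2^{-1}(1-z)^{\vartheta_2/2}$. Therefore
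$$\frac{F_2}{z-1}\sim(1-1/z_3)^{\vartheta_3/2}\,\mathcal J\,\Gamma(1-\vartheta_2)\,(1-z)^{\vartheta_2-1}.$$
We use the transfer theorem [13]: if a function is holomorphic in a disc of radius greater than $1$ slit along $[1,\infty)$, and is asymptotic to $(1-z)^{-\alpha}$ at $1$ with $\alpha>0$, then its Taylor coefficients are asymptotic to $n^{\alpha-1}/\Gamma(\alpha)$. It gives
$$\lim_{n\to\infty}\frac{X_{n,2}}{\Gamma(n+\vartheta_1-\vartheta_2)}=(1-1/z_3)^{\vartheta_3/2}\,\mathcal J .$$

By Lemma 3.1 the same formula holds for $\tilde g=g(m_3,m_2,m_1)$. Since $\tilde\vartheta_1-\tilde\vartheta_2=\vartheta_1-\vartheta_2$, equation (3.6) gives $\tilde J=c\,e^{bs}J$ with new constants $c\neq0$ and $b$. By analyticity this holds on $\mathbb C^2$, which proves isospectrality.

Lemma 3.2 also gives $\tilde\tau_0=\tau_0$ and
$$\tilde\tau s=\tilde\vartheta_1+\tilde\vartheta_2=-(\vartheta_3+\vartheta_4).\tag{3.7}$$
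The third member of the orbit is obtained by first exchanging $m_1$ and $m_2$. By (3.1), this reverses the signs of $\eta_4$ and $\vartheta_4$. ∎

## 4 The inverse problem

*This section proves Theorem 2.7 and Corollary 2.8. Sections 4.1 and 4.2 apply to arbitrary spherical black holes.*

### 4.1 From the spectrum to the Hill discriminant

**Lemma 4.1.** *(a) For fixed $\lambda$, the function $J(\cdot,\lambda)$ has finite order. As $s\to+\infty$,*
$$J(s,\lambda)=-\frac{c\,s\,e^{bs}\,(1+o(1))}{\Gamma(1+\beta_1s)\Gamma(1+\beta_2s)},$$
*with $c>0$ and $b$ independent of $\lambda$.*

*(b) Fix a real $s$, and let $\lambda=-k^2$ with $\operatorname{Re}k\ge0$ and $|k|\to\infty$. Locally uniformly in $y\in(0,A)$,*
$$\phi_1=\sqrt{\tfrac2{\pi k}}\,\big(\tfrac2k\big)^{\beta_1s}\Big[\cos\big(ky-\tfrac\pi2\beta_1s-\tfrac\pi4\big)+O\big(|k|^{-1}e^{|\operatorname{Im}k|y}\big)\Big].$$
*The differentiated formula and its analogue for $\phi_2$ hold too. Hence*
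$$J=-\tfrac2\pi\big(\tfrac2k\big)^{\tau_0s}\Big[\cos\big(kA-\tfrac\pi2\tau_0s\big)+O\big(|k|^{-1}e^{|\operatorname{Im}k|A}\big)\Big],\tag{4.1}$$
*and $B$ satisfies (4.1) with $\tau$ in place of $\tau_0$.*

*Proof.* (a) The Frobenius coefficients of $\phi_1$ obey
$$4n(n+\beta_1s)a_n=\sum_jq_ja_{n-1-j},\qquad|q_j|\le K^{j+1}(1+|s|^2).$$
If $\beta_1s$ has distance at least $\frac14$ from the negative integers, the series $\sum a_ny^{2n}$ is majorised by $|a_0|(1-Ky^2)^{-1-|s|^2}$. Grönwall's inequality and the maximum principle then show that $\phi_1$, $\phi_2$ and $J$ have finite order in $s$.

In the coordinate $\int dy/f$, the function $\psi/\sqrt f$ solves a Schrödinger equation on $\mathbb R$ with integrable potential and energy $-s^2$. The Wronskian of its Jost solutions is $-2s(1+o(1))$. Converting the normalisations gives the formula.

(b) Rescale $y$ by $|k|$ in the Frobenius series. At $y=1/|k|$, the Cauchy data $(\phi_1,\phi_1'/k)$ agree with those of the Bessel solution $(2/k)^{\beta_1s}\sqrt y\,\mathrm J_{\beta_1s}(ky)$ up to a relative error $O(|k|^{-2})$. For $y\ge y'\ge1/|k|$, the propagator of Bessel's equation is $O(e^{|\operatorname{Im}k|(y-y')})$ on such data, and the rest of $V_s$ is bounded. Duhamel's formula and the asymptotics of Bessel functions finish the proof. ∎

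**Proposition 4.2.** *Isospectral spherical black holes have the same $A$, the same $\tau_0$ and the same function $J$.*

*Proof.* By Hadamard's factorisation, $\tilde J/J=e^{p_l(s)}$ at $\lambda=l(l+1)$, with $p_l$ a polynomial. By Lemma 4.1(a) and Stirling's formula, $\tilde\tau_0=\tau_0$, and $e^{p_l}=e^{p}$ is independent of $l$.

Fix a real $s$. The function $l\mapsto(\tilde J-e^pJ)(s,l(l+1))$ has exponential type, is polynomially bounded on $i\mathbb R$, and vanishes on $\mathbb N_0$. By Carlson's theorem it vanishes identically. Now (4.1) gives $\tilde A=A$ and $e^p=1$. ∎

The potential $V_s$ extends to an even, $2A$-periodic meromorphic function near $\mathbb R$. Let $T$ be translation by $2A$, acting on the solutions of (2.1) just above $\mathbb R$. Put $H=-\frac12\operatorname{tr}T$.

**Lemma 4.3.** *With the argument $\lambda$ suppressed,*
$$H=\cos\pi\tau_0s-\tfrac{\pi^2}2J(s)J(-s)=\cos\pi\tau s-\tfrac{\pi^2}2B(s)B(-s).\tag{4.2}$$

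*Proof.* By continuity we may assume $\beta_js\notin\mathbb Z$. Define $Z_j$ by $Z_j\phi_j(\pm s)=\pm\phi_j(\pm s)$. The translation is the product of the reflections in $0$ and $A$, which gives $T=-e^{-i\pi\beta_1sZ_1}e^{-i\pi\beta_2sZ_2}$.

Put $w_j=W(\phi_j(s),\phi_j(-s))=(-1)^j\frac2\pi\sin\pi\beta_js$. Then $\frac12\operatorname{tr}Z_1Z_2=1-2J(s)J(-s)/(w_1w_2)$, and the first formula follows. The second follows on exchanging $\phi_2(s)$ and $\phi_2(-s)$. ∎

Thus $H$ is a spectral invariant.

### 4.2 Darboux transformations

**Proposition 4.4.** *Let $g$ and $\tilde g$ be isospectral. Let $s>0$ satisfy $(\tau-\tilde\tau)s\in2\mathbb Z$ and $\tau s\notin\mathbb Z$. Then there is a monic differential operator $\mathcal A$ on $(0,A)$ with $\tilde L_s\mathcal A=\mathcal AL_s$. Its kernel $\mathcal K$ is invariant under $L_s$, and*
$$\tilde V_s=V_s-2(\log\mathcal W)'',\tag{4.3}$$
*where $\mathcal W$ is the Wronskian of a basis of $\mathcal K$.*

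*Proof.* By (4.2), $B(s)B(-s)=\tilde B(s)\tilde B(-s)$ as functions of $\lambda$. By Lemma 4.1(b), the large zeros of $B(\pm s)$ and of $\tilde B(\pm s)$ are simple and approach the points $kA\in\frac\pi2(1\pm\tau s)+\pi\mathbb Z$. These two progressions are disjoint. Hence $B(s)$ and $\tilde B(s)$ have the same zeros, with finitely many exceptions. Both have order $\frac12$ in $\lambda$, so the quotient $\tilde B(s)/B(s)=B(-s)/\tilde B(-s)$ is rational.

The zeros of $J(s,\cdot)$ come from a self-adjoint Sturm–Liouville problem, so they are simple. At each of them $\phi_1=c\,\phi_2$ and $\tilde\phi_1=\tilde c\,\tilde\phi_2$, and
$$B(s)=\tfrac2\pi\,c\sin\pi\beta_2s,\qquad B(-s)=\tfrac2\pi\,c^{-1}\sin\pi\beta_1s .$$
One of the sines is non-zero, since $\tau s\notin\mathbb Z$. Also $(\tilde\beta_j-\beta_j)s\in\mathbb Z$. Hence there are non-zero polynomials $p(\lambda),q(\lambda)$ with $p\tilde c=qc$ at all zeros of $J$. The functions
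$$a=\frac{p\,\tilde\phi_1\phi_2'-q\,\tilde\phi_2\phi_1'}J,\qquad b=\frac{q\,\tilde\phi_2\phi_1-p\,\tilde\phi_1\phi_2}J$$
are therefore entire in $\lambda$. By Lemma 4.1(b) they are polynomially bounded on a sequence of large circles. So they are polynomials $\sum a_j(y)\lambda^j$ and $\sum b_j(y)\lambda^j$.

We have $a\phi_1+b\phi_1'=p\tilde\phi_1$. Thus $\mathcal A=\sum(a_j+b_j\partial_y)(-L_s)^j$ maps $\phi_1$ to $p\tilde\phi_1$ for every $\lambda$, and hence intertwines $L_s$ and $\tilde L_s$. The top coefficient of the intertwining relation shows that the leading coefficient of $\mathcal A$ is constant. The next one gives (4.3). ∎

### 4.3 Spectral gaps

**Lemma 4.5.** *Let $V$ be $2A$-periodic and meromorphic on the strip $0\le\operatorname{Im}y\le h$, apart from exceptional points on the boundary. Boundary poles count as exceptional. Assume:*

- *there are finitely many poles and exceptional points modulo $2A$;*
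- *$(y-p)^2V\to\theta_p^2-\frac14$ as $y$ tends to an exceptional point $p$ within the strip;*
- *for every $k$, all solutions of $\psi''=(V-k^2)\psi$ are meromorphic in the open strip.*

*Put $k_n=\pi n/2A$. For large $n$, $(\operatorname{tr}T)^2-4$ has exactly two zeros $k_n^\pm$ near $k_n$, and*
$$(k_n^+-k_n^-)^2=4A^{-2}e^{-2k_nh}\big(\Sigma_n^-\Sigma_n^++o(1)\big),\qquad\Sigma_n^\pm=\sum_p\cos(\pi\theta_p)\,e^{\pm2ik_n\operatorname{Re}p}.$$
*The sum $\Sigma_n^+$ runs over one period of the upper boundary, and $\Sigma_n^-$ over one period of the lower boundary.*

*Proof.* Let $k$ range over a small disc of fixed radius about $k_n$. On the line $\operatorname{Im}y=h-1/k_n$ write
$$\psi=\alpha_+e^{ik(y-ih)}+\alpha_-e^{-ik(y-ih)},$$
by variation of constants. The coefficients of the system for $(\alpha_+,\alpha_-)$ are $O\big(k_n^{-1}(1+\sum_p|y-p|^{-2})\big)$. Rescale by $k$ near each $p$ and use dominated convergence. Up to $o(1)$, the transfer matrix over a period is then a product of transfer matrices of
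$$\psi''=\big((\theta_p^2-\tfrac14)\zeta^{-2}-1\big)\psi$$
along a line below $\zeta=0$. By the continuation formulae for Hankel functions, each of these fixes $\alpha_+$ and adds $2i\cos(\pi\theta_p)e^{2ik\operatorname{Re}p}\alpha_+$ to $\alpha_-$.

The same argument applies on the line $\operatorname{Im}y=1/k_n$, with the basis $e^{\pm iky}$. There each exceptional point fixes $\alpha_-$ and adds $-2i\cos(\pi\theta_p)e^{-2ikp}\alpha_-$ to $\alpha_+$.

Join the two lines by a fixed vertical segment free of singular points. Let $\psi_+$ have the Cauchy data of $e^{ik(y-ih)}$ at its top, and let $\psi_-$ have those of $e^{-iky}$ at its bottom. Each solution grows along the segment, so the Liouville–Green approximation applies. It gives $W(\psi_+,\psi_-)=-2ik\,e^{kh}(1+o(1))$.

Express the entries of $T$ in the basis $(\psi_+,\psi_-)$ as quotients of Wronskians. We obtain
$$T_{11}=e^{2ikA}+o(1),\qquad T_{22}=e^{-2ikA}+o(1),\qquad T_{12}T_{21}=4e^{-2kh}\big(\Sigma^-\Sigma^++o(1)\big),$$
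where $\Sigma^\pm$ are the above sums with $k$ in place of $k_n$. Now
$$(\operatorname{tr}T)^2-4=(T_{11}-T_{22})^2+4T_{12}T_{21}.$$
The function $T_{11}-T_{22}$ has one simple zero $k_*=k_n+o(1)$, with derivative $\pm4iA+o(1)$. Substitute $k=k_*+e^{-k_nh}w$ and apply Rouché's theorem. ∎

For a quartic black hole, $y=\int dx/\sqrt\Delta$ maps a half-plane onto a rectangle $\mathcal R$. The points $x_1,x_2,x_3,x_4$ go to the corners $0,A,A+ih,ih$. The potential $V_s$ is an elliptic function, and $\theta_p=\beta_js$ at the corner belonging to $x_j$. Its other poles lie over $x=\infty$, where all solutions are meromorphic by (3.2). So Lemma 4.5 applies.

Put $\alpha=\pi s/2$. The result is
$$\Sigma_n^-\Sigma_n^+=\begin{cases}4\prod_{i=0}^3\cos\tau_i\alpha,&n\text{ even},\\[2pt]-4\prod_{i=0}^3\sin\tau_i\alpha,&n\text{ odd}.\end{cases}\tag{4.4}$$

### 4.4 The possible temperatures

In the rest of this section, $g$ satisfies the hypothesis of Theorem 2.7, and $\tilde g$ is a spherical black hole isospectral to it. By Theorem 2.6, $0<|\tau_i|<\tau_0$ for $i=1,2,3$.

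**Proposition 4.6.** *We have $|\tilde\tau|\in\{|\tau_1|,|\tau_2|,|\tau_3|\}$.*

*Proof.* **Step 1: $\tilde\tau\neq0$.** Suppose that $\tilde\tau=0$, and let $s>0$. For large odd $n$, the points $k_n^\pm$ are zeros of $H-1=-\frac{\pi^2}2\tilde B(s)\tilde B(-s)$. Each factor is real and has exactly one zero near $k_n$, so both $k_n^\pm$ are real. By Lemma 4.5, the second line of (4.4) is then non-negative for all $s>0$. But it changes sign at $\tau_0\alpha=\pi$.

**Step 2: continuation of $\tilde V_s$.** We may now assume $\tilde\tau\notin\{0,\pm\tau\}$, where $\tau=\tau_1$. The numbers $2\tau/(\tau\mp\tilde\tau)$ are not both integers: their reciprocals sum to $1$, so both would equal $2$, forcing $\tilde\tau=0$. After reflecting $\tilde g$ if necessary, $2\tau/(\tau-\tilde\tau)\notin\mathbb Z$. Proposition 4.4 then applies for all $s$ in an infinite set $\mathcal S$.

Let $s\in\mathcal S$. The elements of $\mathcal K$ are linear combinations of solutions of (2.1) and their $\lambda$-derivatives. They are therefore meromorphic on the closed rectangle $\mathcal R$ without its corners. Near a corner $p$, the Wronskian $\mathcal W$ is a finite sum of terms $(y-p)^\gamma\log^j(y-p)$ times holomorphic functions, with $\gamma$ real. So $\mathcal W$ has no zeros in $\mathcal R$ near $p$, and $(y-p)^2(\log\mathcal W)''$ has a real limit.

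By (4.3) and Schwarz reflection in the vertical sides, $\tilde V_s$ extends to the strip $0\le\operatorname{Im}y\le h$. It satisfies the first two hypotheses of Lemma 4.5, and its poles are double with zero residue. The same follows for $\tilde V_0$ and $\tilde U$, because they are linear combinations of two such potentials.

Let $p$ be a pole of $\tilde V_0$ in the open strip at which $\tilde U$ is holomorphic. For $s\in\mathcal S$ and all but finitely many $\lambda$, every solution for $\tilde L_s$ has the form $\mathcal A\psi$, and so is meromorphic at $p$. The exponents at $p$ do not depend on $s$, and the coefficient of the logarithm in the Frobenius solutions is a polynomial in $(s,\lambda)$. That coefficient therefore vanishes identically. So all solutions are meromorphic at $p$, for all $(s,\lambda)$.

**Step 3: comparison of the gaps.** Let $\tilde h$ be the lowest height of a pole of $\tilde U$ in the open strip, or $\tilde h=h$ if there is none. By Step 2, Lemma 4.5 applies to $\tilde V_s$ on the strip of height $\tilde h$, for every real $s$. Since $\tilde H=H$,
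$$e^{-2k_n\tilde h}\big(\tilde\Sigma_n^-\tilde\Sigma_n^++o(1)\big)=e^{-2k_nh}\big(\Sigma_n^-\Sigma_n^++o(1)\big).$$
The sequence $\tilde\Sigma_n^-$ alternates between $2\cos\tau_0\alpha\cos\tilde\tau\alpha$ and $-2\sin\tau_0\alpha\sin\tilde\tau\alpha$. Both values are non-zero for generic $s$.

The sequence $\tilde\Sigma_n^+$ is a linear combination of distinct characters of $n\in\mathbb Z$. Such a combination tends to zero only if all its coefficients vanish. If $\tilde h<h$, then $\tilde\Sigma_n^+\to0$, so $\cos\pi\theta_p=0$ for generic $s$ at a pole $p$ of $\tilde U$. This is impossible, since $\theta_p^2$ is a non-constant affine function of $s^2$. Hence $\tilde h=h$.

Let $c_j=\cos\pi\sqrt{a_js^2+b_j}$, $j=3,4$, be the coefficients of $\tilde\Sigma_n^+$ at the upper corners. Here $a_j,b_j$ are real. Comparing the two-periodic parts and using (4.4), we get
$$(c_4+c_3)\cos\tilde\tau\alpha=2\prod_{i=1}^3\cos\tau_i\alpha,\qquad(c_4-c_3)\sin\tilde\tau\alpha=2\prod_{i=1}^3\sin\tau_i\alpha.\tag{4.5}$$
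By continuity this holds for all real $s$.

**Step 4: conclusion.** By (4.5), $c_j=1$ at $s=0$, and $c_j\sin\pi\tilde\tau s$ is a trigonometric sum with real frequencies. It is bounded, so $a_j\geq0$. The function
$$\big(c_j-\cos\pi\sqrt{a_j}\,s\big)\sin\pi\tilde\tau s$$
is then a trigonometric sum which tends to zero as $s\to\infty$, so it vanishes. The first identity in (4.5) becomes
$$\cos\tilde\tau\alpha\;\cos\big((\sqrt{a_3}+\sqrt{a_4})\alpha\big)\cos\big((\sqrt{a_3}-\sqrt{a_4})\alpha\big)=\prod_{i=1}^3\cos\tau_i\alpha .$$
The first positive zero identifies the largest frequency on each side. Cancel that factor and repeat. ∎

### 4.5 Uniqueness at equal temperatures

**Proposition 4.7.** *If $\tilde\tau=\tau$, then $\tilde V_0=V_0$ and $\tilde U=U$.*

*Proof.* Proposition 4.4 applies to every $s>0$ with $\tau s\notin\mathbb Z$. Choose a generic triple $(s,s',s'')$ of such values, that is, one outside a countable union of planes. For $s$, take $\mathcal A$ of minimal order. We show that this order is zero.

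Fix $j\in\{1,2,3\}$. Let $\zeta$ be the coordinate $y$ centred at the corner of $\mathcal R$ belonging to $x_j$, and put $\theta=\beta_js$. Since $\beta_j>0$, the numbers $1,\beta_js,\beta_js',\beta_js''$ are rationally independent.

The space $\mathcal K$ lies in the kernel $\mathcal E$ of a polynomial in $L_s$. We have $\mathcal E=\mathcal E_+\oplus\mathcal E_-$, where $\mathcal E_\pm$ consists of $\zeta^{1/2\pm\theta}$ times even holomorphic functions. These are the eigenspaces of the local monodromy at $x_j$.

Suppose that $\mathcal K$ is not invariant under this monodromy. Then its Plücker vector has at least two non-zero components in $\bigoplus_i\Lambda^i\mathcal E_+\otimes\Lambda^{\dim\mathcal K-i}\mathcal E_-$. The two extreme components are decomposable, so their Wronskians are non-zero. Thus $\mathcal W$ is a sum of at least two non-zero terms $\zeta^{\gamma+2i\theta}w_i(\zeta)$ with $w_i$ holomorphic.

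Factor out the dominant term. By (4.3), the expansion of $\tilde V_s$ at $\zeta=0$ then contains a power with exponent in $\mathbb Z+2\theta(\mathbb Z\setminus0)$. However, $\tilde V_s$ is a linear combination of $\tilde V_{s'}$ and $\tilde V_{s''}$, whose exponents lie in $\mathbb Z+2\beta_js'\mathbb Z$ and $\mathbb Z+2\beta_js''\mathbb Z$. This is a contradiction.

Hence $\mathcal K$ is invariant under the local monodromies at $x_1,x_2,x_3$, and these generate the monodromy group of (2.3).

Suppose that $\mathcal K\neq0$. Then $\mathcal K$ meets $\ker(L_s+\lambda)$ for some $\lambda$. The intersection is a line, because otherwise $L_s+\lambda$ could be factored out of $\mathcal A$. So (2.3) has a solution which is an eigenvector of the whole monodromy group. It has the form
$$R=q(x)\prod_{j=1}^4(x-x_j)^{\pm\beta_js/2},\qquad q\text{ entire}.$$
Since $R$ is holomorphic at infinity, $\sum\pm\beta_js/2$ is an integer. As $s$ is generic, this sum is zero, and then $q$ is constant.

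Thus $\Delta R'/R=sK$ with $K$ a polynomial of degree at most two. Equation (2.3) becomes
$$sK'+s^2(K^2-P)/\Delta=\lambda .$$
Hence $(K^2-P)/\Delta$ is a polynomial, and by degrees it is constant. Then $K'$ is constant, so $K^2=P+\text{const}\cdot\Delta$ has degree at most two. This forces $K^2=(x^2-1)/\ell$, which is not a square.

Therefore $\mathcal K=0$, and $\tilde V_s=V_s$ for generic $s$. ∎

**Remark 4.8.** Proposition 4.7 fails for general spherical black holes. For any $f$, the two choices $r=\exp(\pm c\int f\,dy)$ are isospectral, because their potentials in the coordinate $\int dy/f$ form a Chandrasekhar–Detweiler pair [14].

### 4.6 Proofs of Theorem 2.7 and Corollary 2.8

By Proposition 4.6 and Theorem 2.6, some member of the triality orbit of $g$ has $|\tau|=|\tilde\tau|$. Replace $g$ by this member, reflect $\tilde g$ if necessary, and apply Proposition 4.7. This proves Theorem 2.7.

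For the corollary we check the hypothesis. The metric (1.2) has $x_4=-1$ and $\beta_4=0$. By Theorem 2.6, its partner (1.1) therefore has $\tau\neq0$. If $Q=0$, the orbit consists of this single metric, and the first statement follows.

Let $Q\neq0$. For (1.1), the point $x_4$ is the Cauchy horizon, so $\beta_4=1/\kappa_->0$. The residues of $(x+M)^2dx/\Delta$ sum to zero, which gives $\beta_2-\beta_1=\beta_3-\beta_4$. The value $\beta_3+\beta_4$ must therefore belong to (1.2). It is non-zero and differs from $|\beta_3-\beta_4|$. So Theorem 2.7 applies, and the two metrics are inequivalent.

Finally, (3.7) gives $\tilde\beta_2-\tilde\beta_1=\beta_2-\beta_1+2\beta_4$, while $\tilde\beta_1+\tilde\beta_2=\beta_1+\beta_2$. These are the stated formulae. ∎

## 5 Rotating black holes

*This section proves Theorem 2.9. The analytic input is the known flavour symmetry; we show that it acts on the whole rotating family.*

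The metric is [12, (32)–(43)]
$$g=\frac{H_3}{\sqrt{H_1H_2}}(dt+\mathbf B)^2-\sqrt{H_1H_2}\Big(\frac{dr^2}\Delta+d\theta^2+\frac\Delta{H_3}\sin^2\theta\,d\varphi^2\Big).$$
Put $\varrho=r-1$, $w=a\cos\theta$, $b=\sqrt{1-a^2}$, and
$$m_1=\frac{\sqrt{pq}\,(pq+4)}{2(p+q)},\qquad m_2=\sqrt{pq},\qquad m_3=\frac{p+q}2,\qquad v=\sqrt{m_1^2/m_2^2-1}.$$
Larsen's formulae read $\Delta=\varrho^2-b^2$, $H_3=\varrho^2-1+w^2$, $\mathbf B=a(m_1\varrho+m_2)\sin^2\theta\,d\varphi/H_3$, and
$$H_1=H_3+p(\varrho+m_1/m_2-vw),\qquad H_2=H_3+q(\varrho+m_1/m_2+vw).$$
The mass is $m_3/2$, and the angular momentum is $am_1/2$.

The parameter range $2\le p\le q$ is equivalent to
$$m_1,m_3\ge m_2\geq2,\qquad4m_1m_3=m_2(m_2^2+4).$$
These conditions are symmetric in $m_1$ and $m_3$. Exchanging the two is the involution of Theorem 2.9, and it changes the mass unless $m_1=m_3$.

Multiplying out gives
$$H_1H_2=(m_1\varrho+m_2)^2+H_3Z,\qquad Z=\varrho^2+2m_3\varrho+e-m_1^2+w^2+\delta w,$$
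where
$$e=1+\tfrac32m_2^2,\qquad\delta=\frac2{m_2}\sqrt{(m_1^2-m_2^2)(m_3^2-m_2^2)}.$$
Both $e$ and $\delta$ are invariant under the involution. Inverting the metric yields
$$\sqrt{H_1H_2}\;\Box_g=\Delta^{-1}\big((m_1\varrho+m_2)\partial_t+a\partial_\varphi\big)^2+Z\,\partial_t^2-\partial_\varrho\Delta\partial_\varrho-\Delta_{\mathbb S^2}.$$

Consider modes proportional to $e^{st+im\varphi}$. The angular operator $-\Delta_{\mathbb S^2}+s^2(w^2+\delta w)$ is the same for both black holes. If $\lambda$ is one of its eigenvalues and $\varrho=bx$, the radial equation is $\mathcal LR=0$, where
$$\mathcal L=\partial_x(x^2-1)\partial_x-\varepsilon^2(x^2-1)-2\varepsilon n_3x-\frac{n_1^2+n_2^2+2n_1n_2x}{x^2-1}-E,$$
$$\varepsilon=bs,\qquad n_1=m_1s,\qquad n_2=\frac{m_2s+iam}b,\qquad n_3=m_3s,\qquad E=\lambda+(e+b^2)s^2 .$$
The involution exchanges $n_1$ and $n_3$ and fixes the other constants.

Let $R_H$ and $R_\infty$ be the solutions with
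$$R_H\sim\frac{(x-1)^{(n_1+n_2)/2}}{\Gamma(1+n_1+n_2)}\quad(x\to1),\qquad R_\infty\sim e^{-\varepsilon x}x^{-1-n_3}\quad(x\to\infty),$$
the latter continued analytically from $\varepsilon>0$. Put $\mathcal J=(x^2-1)W(R_\infty,R_H)$. The quasinormal frequencies are those $s\notin(-\infty,0]$ for which $\mathcal J=0$ for some $m$ and some angular eigenvalue $\lambda$.

Take $\varepsilon,n_j,E>0$, and let $\chi(x)=(x-1)^{(n_2+n_1)/2}(x+1)^{(n_2-n_1)/2}$. Whiting's kernel $K=e^{-\varepsilon xx'}\chi(x)\tilde\chi(x')$ satisfies
$$\frac{\mathcal L_xK}K=\varepsilon^2(x^2-1)(x'^2-1)-2\varepsilon(n_2+1)xx'-2\varepsilon(n_3x+n_1x')+n_2^2+n_2-E=\frac{\tilde{\mathcal L}_{x'}K}K .$$
Hence $F(x')=\int_1^\infty KR_H\,dx$ solves $\tilde{\mathcal L}F=0$ for $x'>1$, since the boundary terms vanish.

As $x'\to\infty$, Watson's lemma identifies
$$F=2^{(n_2-n_1)/2}\varepsilon^{-1-n_1-n_2}\tilde R_\infty .$$
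As $x'\to1$, the asymptotics $R_H\sim(\mathcal J/2\varepsilon)e^{\varepsilon x}x^{n_3-1}$ at infinity gives
$$F\sim2^{(n_2-n_3)/2}\,\frac{\mathcal J}{2\varepsilon}\,\Gamma(n_2+n_3)\,\varepsilon^{-n_2-n_3}(x'-1)^{-(n_2+n_3)/2}.$$
Taking the Wronskian with $\tilde R_H$, we obtain
$$\tilde{\mathcal J}=(\sqrt2\,\varepsilon)^{n_1-n_3}\,\mathcal J .$$
By analyticity this holds for all $n_j,E\in\mathbb C$ and all $\varepsilon\notin(-\infty,0]$. So the two functions have the same zeros, with the same multiplicities. ∎

## 6 Literature

The *flavour symmetry* entered black hole physics through Whiting's transform [6], which was extended to four-charge black holes in [15]. Its spectral form was conjectured by Aminov, Grassi and Hatsuda [7] and proved by Casals and Teixeira da Costa [8], who also treat conformally coupled fields on Kerr–de Sitter. Closely related are Okamoto's symmetry of Painlevé VI [16] and Ruijsenaars' spectral invariance of the Heun operator [17]; see [18, 19] for recent applications. The discovery that the symmetry pairs Reissner–Nordström with Kaluza–Klein black holes is due to [9]. The methods of Section 3.3 are classical: the scalar shift goes back to [20], and the use of Taylor coefficients to find a connection coefficient goes back to [21].

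Earlier results on the *inverse problem for quasinormal frequencies* recover finitely many parameters within a known family, such as the mass of a Schwarzschild–de Sitter black hole [22] or the Kerr–de Sitter parameters [23]. Complexified angular momentum was used for inverse scattering on black holes by Daudé and Nicoleau [24]. Proposition 4.4 is in the spirit of Hochstadt's theorem [25] on operators whose spectral data differ at finitely many points, and (4.3) is Crum's formula [26]. Exponentially small gaps of analytic Hill operators were studied by complex WKB methods in [27].

## References

1. M. Kac, Amer. Math. Monthly **73**, 1 (1966).
2. A. Strohmaier and S. Zelditch, Adv. Math. **376**, 107434 (2021).
3. O. Islam, *A Gutzwiller trace formula for Dirac operators on a stationary spacetime*, PhD thesis, Leeds, arXiv:2301.11021.
4. A. Sá Barreto and M. Zworski, Math. Res. Lett. **4**, 103 (1997).
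5. C. J. Gao and S. N. Zhang, Phys. Rev. D **70**, 124019 (2004).
6. B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).
7. G. Aminov, A. Grassi and Y. Hatsuda, arXiv:2006.06111; Y. Hatsuda, arXiv:2007.07906.
8. M. Casals and R. Teixeira da Costa, arXiv:2105.13329.
9. *Identical quasinormal modes of different black holes via flavor duality*, arXiv:2612.43454.
10. M. J. Duff and J. T. Liu, Nucl. Phys. B **554**, 237 (1999).
11. D. Rasheed, Nucl. Phys. B **454**, 379 (1995).
12. F. Larsen, *Rotating Kaluza–Klein black holes*, arXiv:hep-th/9909102.
13. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
14. S. Chandrasekhar and S. Detweiler, Proc. R. Soc. Lond. A **344**, 441 (1975).
15. M. Cvetič, G. W. Gibbons, C. N. Pope and B. F. Whiting, arXiv:1912.08988.
16. K. Okamoto, Ann. Mat. Pura Appl. **146**, 337 (1987).
17. S. N. M. Ruijsenaars, SIGMA **5**, 049 (2009).
18. S. Hollands, A. Ishibashi and J. Zahn, arXiv:2608.02259.
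19. M. Giorgi and A. Grassi, arXiv:2612.02455.
20. W. Balser, W. B. Jurkat and D. A. Lutz, SIAM J. Math. Anal. **12**, 691 (1981).
21. R. Schäfke and D. Schmidt, SIAM J. Math. Anal. **11**, 848 (1980).
22. G. Uhlmann and Y. Wang, *Recovery of black hole mass from a single quasinormal mode*, Commun. Math. Phys. **401** (2023).
23. R. Li, arXiv:2602.15764.
24. T. Daudé and F. Nicoleau, Ann. Henri Poincaré **12**, 1 (2011).
25. H. Hochstadt, Comm. Pure Appl. Math. **26**, 715 (1973).
26. M. M. Crum, Quart. J. Math. **6**, 121 (1955).
27. A. Grigis, Ann. Sci. École Norm. Sup. **20**, 641 (1987).
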